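\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\m}{\mathbf m}

\title{\bf Tur\'an and Spectral Tur\'an Problems for Disjoint Copies of an Arbitrary Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cF$ be any $r$-uniform hypergraph with positive Tur\'an density, and let $p>1$. We determine, to first order in $\tau$, the largest size and the largest $p$-spectral radius of an $n$-vertex $r$-graph without $\tau n$ disjoint copies of $\cF$. We also give a criterion, necessary and sufficient apart from ties, for the extremal hypergraphs to be joins with a clique of order $\tau n-o(n)$. For the expansion of every graph the answer is an explicit finite formula. The criterion yields exact results for linearly many copies of every complete hypergraph and of every nondegenerate expansion of a color-critical graph, which contain a theorem of Ni, Cheng, Wang and Kang. It also shows that the extremal structure can depend on $p$: for a suitable expansion, the hypergraphs of maximum spectral radius miss the Tur\'an number by a positive proportion.
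\end{abstract}

\section{Introduction}

For an $r$-uniform hypergraph (or $r$-graph) $\cF$, the Tur\'an number $\ex(n,\cF)$ is the largest size of an $\cF$-free $r$-graph of order $n$, and $\pi(\cF)=\lim \ex(n,\cF)/\binom nr$ is its Tur\'an density. We write $t\cF$ for the union of $t$ vertex-disjoint copies of $\cF$. This paper asks how much is gained, in size and in spectral radius, when $t\cF$ is forbidden in place of $\cF$.

Following Keevash, Lenz and Mubayi \cite{KLM}, the \emph{$p$-spectral radius} of an $r$-graph $\cH$ of order $n$ is
\[
\lambda^{(p)}(\cH)=\max_{\|\mathbf x\|_p=1}P_{\cH}(\mathbf x),\qquad
P_{\cH}(\mathbf x)=r!\sum_{e\in E(\cH)}\prod_{v\in e}x_v .
\]
Up to a constant factor, $p=r$ gives the usual spectral radius and $p=\infty$ gives the number of edges. We fix $1<p\le\infty$ and put
\[
\Lambda(\cH)=\frac{\lambda^{(p)}(\cH)}{n^{r(1-1/p)}},\qquad
\Lambda(n,\cF)=\max\{\Lambda(\cH):\cH\text{ is $\cF$-free of order }n\}.
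\]
Hypergraphs attaining this maximum are called \emph{extremal} for $\cF$. Nikiforov \cite{Nik} proved that $\Lambda(n,\cF)\to\pi(\cF)$.

The \emph{expansion} $F^{(r)}$ of a graph $F$ arises by giving each edge $r-2$ new vertices of its own. Let $T_r(n,k)$ be the balanced complete $k$-partite $r$-graph. The join $K_a^r\vee\cH$ is formed from $\cH$ by adding $a$ vertices and all $r$-sets that meet them. If $\cH$ is $\cF$-free, then $K_{t-1}^r\vee\cH$ is $t\cF$-free.

For complete graphs and fixed $t$, this join construction is optimal by results of Moon \cite{Moon} and Simonovits \cite{Sim}. Allen, B\"ottcher, Hladk\'y and Piguet \cite{ABHP} solved the problem for triangles and all $t$. Hou, Li, Liu, Yuan and Zhang \cite{HLLYZ} began a general theory for hypergraphs. They proved that the join is optimal for $t\le\delta n$ under two hypotheses: $\ex(n,\cF)$ grows smoothly, and nearly extremal $\cF$-free hypergraphs have no vertex of degree much above the average. Degenerate hypergraphs were studied in \cite{HHLLYZ}. The case of a single edge is the Erd\H os matching conjecture; see \cite{CSW,IK} for its recent solution for large parameters.

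For expansions, Pikhurko \cite{Pik}, building on Mubayi \cite{Mub}, showed that $T_r(n,k)$ is the largest $K_{k+1}^{(r)}$-free $r$-graph when $k\ge r$ and $n$ is large. Ni, Cheng, Wang and Kang \cite{NCWK} recently proved that $K_{t-1}^r\vee T_r(n-t+1,k)$ is the unique extremal hypergraph for $tK_{k+1}^{(r)}$ when $t$ is fixed and $p\ge r$.

We treat an arbitrary $\cF$. Throughout, $\cF$ has $h$ vertices and at least one edge, $\pi=\pi(\cF)$, and we assume $\pi>0$ if $p<\infty$. The density of an $s$-graph $\cG$ of order $n$ is $d(\cG)=s!\,e(\cG)/n^s$. For an $(r-1)$-graph $\cL$ on $V(\cH)$, let $\cH\oplus_c\cL$ be obtained from $\cH$ by adding $c$ new vertices, each with link exactly $\cL$. For $c\ge1$, let $\pi_c$ be the largest limit of $d(\cL)$ along sequences of pairs $(\cH,\cL)$ such that
\[
|V(\cH)|\to\infty,\qquad d(\cH)\to\pi,\qquad \cH\oplus_{c-1}\cL\text{ is $\cF$-free}.
\]
Thus $1=\pi_1\ge\pi_2\ge\cdots$. Put $q=p/(p-1)$ and
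\[
g(y)=\frac{y^q-\pi^q}{q\,\pi^{q-1}},\qquad
\kappa=\kappa_p(\cF)=\max_{1\le c\le h}c\,g(\pi_c).
\]
For $p=\infty$ we take $q=1$ and $g(y)=y-\pi$.

\begin{theorem}\label{slope}
For every $\varepsilon>0$ there are $\delta>0$ and $t_0$ such that, for $t_0\le t\le\delta n$,
\[
\pi+(r\kappa-\varepsilon)\frac tn\le\Lambda(n,t\cF)\le\Lambda(n-ht,\cF)+(r\kappa+\varepsilon)\frac tn .
\]
\end{theorem}

In particular, the extremal density for $\tau n$ copies is $\pi+r\kappa\tau+o(\tau)$ as $\tau\to0$. The term $c=1$ corresponds to the join, and the next theorem describes the extremal hypergraphs when this term wins. Call $\cF$ \emph{extendable} if, for every sequence of $\cF$-free $r$-graphs $\cH$ with $|V(\cH)|\to\infty$ and $d(\cH)\to\pi$, there are $\cL$ with $d(\cL)\ge\pi-o(1)$ such that $\cH\oplus_h\cL$ is $\cF$-free.

\begin{theorem}\label{join}
Suppose that $c\,g(\pi_c)<g(1)$ for all $2\le c\le h$. There is $\delta>0$ such that, for large $n$ and $1\le t\le\delta n$, every extremal hypergraph for $t\cF$ has the form $K_{t-j}^r\vee\cH'$, where $\cH'$ is $j\cF$-free and
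\begin{itemize}
\item[(1)] $j=o(n)$;
\item[(2)] $j=O(1)$ if $\cF$ is extendable;
\item[(3)] $j=1$ if $\cF$ is extendable and $\pi_2\le\pi$.
\end{itemize}
Conversely, if $c\,g(\pi_c)>g(1)$ for some $c$, then the conclusion with (1) fails for $t=\lfloor\tau n\rfloor$ and every sufficiently small $\tau>0$.
\end{theorem}

Our third theorem computes $\kappa$ for all expansions. Let $\chi(F)=k+1>r$. A \emph{type} is a vector $\m\in\{0,1,\dots,k,\infty\}^k$. Define
\[
\rho(\m)=\frac{(r-1)!}{k^{r-1}}\,[z^{r-1}]\prod_{i=1}^k\Big(1+\frac z{m_i}\Big)^{m_i},
\]
where the factor is $1$ if $m_i=0$ and $e^z$ if $m_i=\infty$. Let $c(\m)$ be the minimum of $|X|+\sum_ie(F[U_i])$ over partitions $V(F)=X\cup U_1\cup\dots\cup U_k$, with empty classes allowed, such that
\begin{equation}\label{adm}
X\text{ is independent},\qquad X=\emptyset\text{ if some }m_i=0,\qquad
\chi(F[U_i])\le\max\{m_i,1\}.
\end{equation}
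If there is no such partition, put $c(\m)=\infty$. For any graph $F$, let $\sigma_m(F)$ be the minimum of $|X|+e(F-X)$ over independent sets $X$ with $\chi(F-X)\le m$.

\begin{theorem}\label{exp}
Let $r\ge3$, let $F$ be a graph with at least one edge, and let $\cF=F^{(r)}$.
\begin{itemize}
\item[(1)] If $\chi(F)>r$, then $\cF$ is extendable, $\pi_c=\max\{\rho(\m):c(\m)\ge c\}$, and
\[
\kappa_p(\cF)=\max\{c(\m)\,g(\rho(\m)):c(\m)<\infty\}.
\]
\item[(2)] If $\chi(F)\le r$, then $\pi=0$ and
$\kappa_\infty(\cF)=\max\big\{\sigma_r(F),\ \frac{(r-1)!}{(r-1)^{r-1}}\,\sigma_{r-1}(F)\big\}$.
\end{itemize}
\end{theorem}

A graph is \emph{color-critical} if deleting some edge lowers its chromatic number. Part (2) below contains the theorem of \cite{NCWK}. Part (1) applies to all complete hypergraphs, although their Tur\'an densities are unknown for $r\ge3$. For $p=\infty$, results of this form are due to \cite{HLLYZ}.

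\begin{corollary}\label{exact}
There is $\delta=\delta(\cF,p)>0$ such that the following hold for large $n$ and $1\le t\le\delta n$.
\begin{itemize}
\item[(1)] If every pair of vertices of $\cF$ lies in an edge, then every extremal hypergraph for $t\cF$ is the join of $K_{t-1}^r$ and an $\cF$-free $r$-graph.
\item[(2)] If $\cF=F^{(r)}$, where $F$ is color-critical and $\chi(F)=k+1>r\ge3$, then $K_{t-1}^r\vee T_r(n-t+1,k)$ is the unique extremal hypergraph for $t\cF$.
\end{itemize}
\end{corollary}

For many graphs, the spectral extremal graphs also have the maximum number of edges \cite{WKX}. For disjoint expansions the two problems can have very different solutions.

\begin{corollary}\label{differ}
Let $F$ consist of four copies of $K_4$ sharing exactly one vertex. There are $t_0$ and $\delta>0$ such that, for $t_0\le t\le\delta n$, every $tF^{(3)}$-free $3$-graph of order $n$ with maximum $\lambda^{(3)}$ has at most $\ex(n,tF^{(3)})-tn^2/20$ edges.
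\end{corollary}

All these results concern $t\le\delta n$. When the join is not optimal, we obtain only the first-order term.

\section{Preliminaries}

For a vertex $u$ of an $r$-graph $\cH$ of order $n$, write $\ell_{\cH}(u)=(r-1)!\deg(u)/n^{r-1}$. Constants in $O(\cdot)$ depend only on $\cF$ and $p$. We use the following known results.

\begin{lemma}[Supersaturation \cite{ES} and removal \cite{Gow,RS}]\label{std}
Fix uniform hypergraphs $\mathcal Q$ and $\mathcal Q'$, where $\mathcal Q'$ lies in a blow-up of $\mathcal Q$. If a hypergraph of order $n$ has $\Omega(n^{|V(\mathcal Q)|})$ copies of $\mathcal Q$, then it has $\Omega(n^{|V(\mathcal Q')|})$ copies of $\mathcal Q'$. If it has $o(n^{|V(\mathcal Q)|})$ copies of $\mathcal Q$, then all can be destroyed by deleting an edge set of density $o(1)$.
\end{lemma}

\begin{lemma}[Zykov \cite{Zyk}]\label{zykov}
A $K_{m+1}$-free graph of order $n$ has at most $\binom mj(n/m)^j$ copies of $K_j$.
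\end{lemma}

\begin{lemma}[\cite{Mub,Pik}; see {\cite[Theorem 1.1]{NCWK}}]\label{stab}
If $\chi(F)=k+1>r\ge3$, then $\pi(F^{(r)})=r!\binom kr/k^r$. An $F^{(r)}$-free $r$-graph of order $n$ whose density tends to this value differs from a copy of $T_r(n,k)$ in $o(n^r)$ edges.
\end{lemma}

\begin{lemma}[Ma and Qiu \cite{MQ}]\label{mq}
Let $F$ be a $4$-chromatic graph with a proper $4$-coloring in which two classes induce a matching. Then $F$-free graphs of order $n$ have at most $n^3/27+O_F(n^2)$ triangles.
\end{lemma}

If $\cH\oplus_h\cL$ is $\cF$-free, then so is $\cH\oplus_a\cL$ for every $a$. Taking $a=\lfloor\alpha|V(\cH)|\rfloor$ gives $\pi+r\alpha\pi_{h+1}\le\pi(1+\alpha)^r$ for all $\alpha>0$. Hence
\begin{equation}\label{last}
\pi_{h+1}\le\pi .
\end{equation}

For $p<\infty$, an \emph{optimal vector} of $\cH$ is a nonnegative $\mathbf x$ with $\sum x_v^p=n$ and $P_{\cH}(\mathbf x)=\Lambda(\cH)n^r$. Since $p>1$, the Lagrange equation
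\begin{equation}\label{eigen}
\Lambda(\cH)\,x_u^{p-1}=\frac{(r-1)!}{n^{r-1}}\sum_{e\ni u}\ \prod_{v\in e\setminus\{u\}}x_v
\end{equation}
holds at every vertex, including those with $x_u=0$. For $p=\infty$ the optimal vector is the all-ones vector.

Call $\cH$ \emph{$\delta$-good} if its order $n$ is at least $1/\delta$, $\Lambda(\cH)\ge\pi-\delta$, and $\cH$ can be made $\cF$-free by deleting at most $\delta n$ vertices. If $ht\le\delta n$ and $n$ is large, then every extremal hypergraph for $t\cF$ is $\delta$-good, because we may delete a maximal family of disjoint copies. In the next two lemmas, $o(1)$ tends to $0$ with $\delta$, uniformly in all other choices.

\begin{lemma}\label{flat}
If $\cH$ is $\delta$-good with optimal vector $\mathbf x$, then $\max x_v=O(1)$ and $\frac1n\sum|x_v-1|=o(1)$. Both $\Lambda(\cH)$ and $d(\cH)$ equal $\pi+o(1)$.
\end{lemma}

\begin{proof}
The case $p=\infty$ is immediate. Let $p<\infty$ and $\bar x=\frac1n\sum x_v\le1$. The right side of \eqref{eigen} is at most $\bar x^{r-1}\le 1$, so $x_u^{p-1}\le2/\pi$ for all $u$. Since $\sum x_v^p=n$, this also gives $\bar x\ge\pi/2$.

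Fix $m$ and sample $m$ vertices independently, with probabilities proportional to $\mathbf x$. With probability $1-o(1)$ they are distinct and induce an $\cF$-free hypergraph. Any $r$ of them form an edge with probability $\Lambda(\cH)/\bar x^r$. As $m$ is arbitrary, we get $\Lambda(\cH)\le(\pi+o(1))\bar x^r$. Hence $\Lambda(\cH)=\pi+o(1)$ and $\bar x=1-o(1)$.

It follows that $x_v^p-1-p(x_v-1)$ has average $o(1)$. This continuous function of $x_v$ is positive except at $1$, and the entries are bounded. Therefore $\frac1n\sum|x_v-1|=o(1)$, and so $d(\cH)=\Lambda(\cH)+o(1)$.
\end{proof}

The next lemma explains the function $g$: a vertex of normalized degree $y$ is worth $rg(y)/n$.

\begin{lemma}\label{exchange}
Let $\cH$ be $\delta$-good and let $S\subseteq V(\cH)$ with $|S|\le\delta n$. If $\cG$ has the same vertex set and $\cG-S=\cH-S$, then
\begin{equation}\label{ex1}
\Lambda(\cG)\ge\Lambda(\cH)+\frac rn\sum_{u\in S}\big(g(\ell_{\cG}(u))-g(\ell_{\cH}(u))-o(1)\big).
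\end{equation}
Moreover,
\begin{equation}\label{ex2}
\Lambda(\cH)\le\Lambda(\cH-S)+\frac rn\sum_{u\in S}\big(g(\ell_{\cH}(u))+o(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Only $O(|S|^2n^{r-2})$ edges meet $S$ twice, which proves \eqref{ex1} for $p=\infty$. For $p<\infty$, Young's inequality gives
\begin{equation}\label{young}
z\ell-\frac\pi pz^p\le g(\ell)+\frac\pi q\qquad(z,\ell\ge0),
\end{equation}
with equality at $z=(\ell/\pi)^{q-1}$.

Let $\mathbf x$ be optimal for $\cH$. Put $y_u=(\ell_{\cG}(u)/\pi)^{q-1}$ for $u\in S$, and $y_u=x_u$ otherwise. Both vectors are bounded, and Lemma \ref{flat} yields
\[
\frac{P_{\cG}(\mathbf y)}{n^r}=\Lambda(\cH)+\frac rn\sum_{u\in S}\big(y_u\ell_{\cG}(u)-x_u\ell_{\cH}(u)+o(1)\big).
\]
Divide by $\big(\frac1n\sum y_v^p\big)^{r/p}=\big(1+\frac1n\sum_{u\in S}(y_u^p-x_u^p)\big)^{r/p}$ and use $\Lambda(\cH)=\pi+o(1)$. We obtain
\[
\Lambda(\cG)\ge\Lambda(\cH)+\frac rn\sum_{u\in S}\Big[\Big(y_u\ell_{\cG}(u)-\frac\pi py_u^p\Big)-\Big(x_u\ell_{\cH}(u)-\frac\pi px_u^p\Big)-o(1)\Big].
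\]
Now \eqref{young} gives \eqref{ex1}.

For \eqref{ex2}, let the vertices of $S$ be isolated in $\cG$. Then $\Lambda(\cG)=(1-|S|/n)^{r/q}\Lambda(\cH-S)$. Apply \eqref{ex1}, using $g(0)=-\pi/q$ and $\Lambda(\cH-S)\ge d(\cH-S)=\pi+o(1)$.
\end{proof}

\section{Proof of Theorem \ref{slope}}

The outline is as follows. We rank each vertex by the number of vertices of similar degree needed to create a copy of $\cF$. A sampling argument (Lemma \ref{twins}) shows that such vertices can be combined even when their links differ. This bounds the sum of the reciprocal ranks (Lemma \ref{rank}), and \eqref{ex2} turns that bound into the theorem.

\begin{lemma}\label{twins}
For every $\varepsilon>0$ there are $\eta>0$ and $C_0$ with the following property. Let $U\subseteq V(\cH)$ be sufficiently large, with $\cH[U]$ being $\cF$-free and $d(\cH[U])\ge\pi-\eta$. Let $1\le c\le h$, and let $B$ be a set of vertices outside $U$ whose links in $U$ have density at least $\pi_{c+1}+\varepsilon/2$. Suppose that $|B|\ge C_0$, or that $c=1$ and $B\ne\emptyset$. Then $\cH[U\cup B]$ contains a copy of $\cF$ with at most $c$ vertices in $B$.
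\end{lemma}

\begin{proof}
By the definition of $\pi_{c+1}$, there is $\eta>0$ such that the following holds for all large $m$ and all $c\le h$. If $\cG$ is $\cF$-free of order $m$ and
\begin{equation}\label{sample}
d(\cG)\ge\pi-2\eta,\qquad d(\cL)\ge\pi_{c+1}+\varepsilon/4,
\end{equation}
then $\cG\oplus_c\cL$ contains $\cF$.

Choose a uniformly random $m$-set $M\subseteq U$. The density that a hypergraph on $U$ induces on $M$ has variance $O(1/m)$, and its mean is within $O(1/m)$ of the original density. So we can fix $m$ such that, for each $u\in B$, the hypergraph $\cH[M]$ and the link of $u$ in $M$ satisfy \eqref{sample} with probability at least $1/2$.

Some $M$ therefore works for at least half of $B$. This settles the case $c=1$. In general, take $C_0=2h\cdot2^{\binom m{r-1}}$. Then $c$ of these vertices have the same link in $M$, and together with $M$ they span a copy of $\cF$.
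\end{proof}

Given $\varepsilon>0$, the \emph{rank} $c_u$ of a vertex $u$ is the least $c\in[h]$ with $\ell_{\cH}(u)>\pi_{c+1}+\varepsilon$. If there is none, put $c_u=\infty$. Let $A$ be the set of vertices of rank $1$.

\begin{lemma}\label{rank}
For every $\varepsilon>0$ there are $\delta>0$ and $C$ with the following property. Let $\cH$ be extremal for $t\cF$, where $n$ is large and $t\le\delta n$, and put $j=t-|A|$. Then $j\ge1$, $\cH-A$ is $j\cF$-free, and
\[
\sum_{u\notin A}\frac1{c_u}\le j+C .
\]
\end{lemma}

\begin{proof}
Put $C=hC_0$, and let $S$ be the vertex set of a maximal family of disjoint copies of $\cF$. If $Z$ is any set of $O(t+C)$ vertices, then by Lemma \ref{flat} the set $U=V(\cH)\setminus(S\cup Z)$ satisfies the hypotheses of Lemma \ref{twins}. Moreover, every vertex of rank $c$ in $Z$ has a link of density at least $\pi_{c+1}+\varepsilon/2$ in $U$.

Suppose that $A'\subseteq A$, $|A'|\le t$, and $\cH-A'$ contains $t-|A'|$ disjoint copies of $\cF$. For each $u\in A'$ in turn, apply Lemma \ref{twins} with $B=\{u\}$, where $Z$ consists of $A'$ and the vertices used so far. This gives $t$ disjoint copies, a contradiction. Taking $|A'|=t$ shows that $|A|<t$. Taking $A'=A$ then shows that $\cH-A$ is $j\cF$-free.

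If the last inequality fails, choose a minimal set $W\subseteq V(\cH)\setminus A$ with $\sum_{u\in W}1/c_u>j+C$. Then $|W|\le h(j+C+1)$. As long as the sum over the unused vertices of $W$ exceeds $C$, at least $C_0$ of them have the same rank $c$. Apply Lemma \ref{twins} to these, where $Z$ consists of $A\cup W$ and the vertices used so far. The new copy lowers the sum by at most $1$. We thus find $j$ disjoint copies in $\cH-A$, a contradiction.
\end{proof}

Let $\kappa'=\max\{0,\,2g(\pi_2),\dots,hg(\pi_h)\}$. A vertex of finite rank $c$ has $\ell_{\cH}(u)\le\pi_c+\varepsilon$. By \eqref{last}, a vertex of infinite rank has $\ell_{\cH}(u)\le\pi+\varepsilon$. Since $g$ is increasing and Lipschitz on $[0,2]$, Lemma \ref{rank} gives
\begin{equation}\label{budget}
\sum_{u\in T}g(\ell_{\cH}(u))\le\kappa'(j+C)+O(\varepsilon)|T|
\qquad\text{for all }T\subseteq V(\cH)\setminus A .
\end{equation}

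\noindent\textbf{Proof of Theorem \ref{slope}.}
Let $\cH$ be extremal for $t\cF$, and choose a set $S$ of exactly $ht$ vertices such that $\cH-S$ is $\cF$-free. By \eqref{budget},
\[
\sum_{u\in S}g(\ell_{\cH}(u))\le g(1)|A|+\kappa'(j+C)+O(\varepsilon)t\le\kappa(t+C)+O(\varepsilon)t .
\]
For $t\ge C/\varepsilon$ and small $\delta$, the upper bound follows from \eqref{ex2} after rescaling $\varepsilon$.

For the lower bound, choose $c$ with $\kappa=c\,g(\pi_c)$, and put $a=ct-1$ and $\alpha=a/n$. Take a pair far along a sequence attaining $\pi_c$, and restrict it to a random set of $n-a$ vertices. Call the result $(\cG,\cL)$. Every copy of $\cF$ in $\cG\oplus_a\cL$ uses at least $c$ new vertices, so this hypergraph is $t\cF$-free.

Give the old vertices weight $1$ and the new ones weight $y=(\pi_c/\pi)^{q-1}$, or $y=1$ if $p=\infty$. The expected value of the polynomial, divided by $n^r$, is
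\[
\pi+r\alpha(y\pi_c-\pi)+O(\alpha^2+1/n).
\]
For $p<\infty$, divide by $(1+\alpha(y^p-1))^{r/p}$ and use the equality case of \eqref{young}. In all cases, some outcome satisfies
\[
\Lambda(\cG\oplus_a\cL)\ge\pi+r\alpha\,g(\pi_c)-O(\alpha^2+1/n).
\]
This is the required bound when $t_0$ is large and $\delta$ is small. \qed

\section{Proof of Theorem \ref{join}}

By assumption $\kappa'<g(1)$. Choose $\varepsilon$ small in terms of $g(1)-\kappa'$, and then $\delta$ sufficiently small. Let $\cH$ be extremal for $t\cF$, with $A$, $j$ and $C$ as in Lemma \ref{rank}.

\begin{lemma}\label{full}
$\cH=K_{t-j}^r\vee(\cH-A)$.
\end{lemma}

\begin{proof}
We may assume that $A\neq\emptyset$. The join $\cH^*$ on the right contains $\cH$, and it is $t\cF$-free by Lemma \ref{rank}. So an optimal vector $\mathbf x$ of $\cH$ is also optimal for $\cH^*$. For $p<\infty$, apply \eqref{eigen} in $\cH^*$, first to the vertices of $A$ and then to the others. This shows that $\mathbf x$ is positive, which is also true for $p=\infty$. Thus $P_{\cH}(\mathbf x)=P_{\cH^*}(\mathbf x)$ forces $\cH=\cH^*$.
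\end{proof}

\noindent\textbf{Proof of Theorem \ref{join}.}
Since $\cH-A$ is $j\cF$-free, there is a set $S$ of exactly $h(j-1)$ vertices outside $A$ such that $\cH_0=\cH-A-S$ is $\cF$-free. By Lemma \ref{flat}, $d(\cH_0)$ is as close to $\pi$ as we wish.

Suppose first that $\cF$ is extendable. Choose $\cL$ on $V(\cH_0)$ with $d(\cL)\ge\pi-\varepsilon$ such that $\cH_0\oplus_h\cL$ is $\cF$-free. On $V(\cH)$, form the $t\cF$-free hypergraph
\[
\cG=K_{t-1}^r\vee\big(\cH_0\oplus_{(h-1)(j-1)}\cL\big),
\]
where the clique consists of $A$ and $j-1$ vertices of $S$. Lemma \ref{full} gives $\cG-S=\cH-S$. By \eqref{ex1} and \eqref{budget},
\begin{equation}\label{compare}
\frac nr\big(\Lambda(\cG)-\Lambda(\cH)\big)\ge(j-1)\big(g(1)-O(\varepsilon)\big)-\kappa'(j+C).
\end{equation}
The left side is at most $0$, so $j=O(1)$. If $\pi_2\le\pi$, then $\kappa'=0$ and hence $j=1$. This proves (2) and (3).

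For general $\cF$, Lemma \ref{std} gives a set $E$ of $o(n^r)$ edges such that $\cH_0-E$ contains no homomorphic image of $\cF$. Let $\cL$ be the link of a vertex of maximum degree in $\cH_0-E$, and define $\cG$ as above. Then \eqref{compare} still holds, and $\cG-E$ is $t\cF$-free. By H\"older's inequality, deleting $E$ lowers $\Lambda$ by at most $(r!|E|/n^r)^{1/q}=o(1)$. So the left side of \eqref{compare} is at most $o(n)$, which proves (1).

Conversely, let $\kappa>g(1)$ and $t=\lfloor\tau n\rfloor$. Suppose that $K_{t-j}^r\vee\cH'$ is extremal, where $\cH'$ is $j\cF$-free and $j=o(n)$. This hypergraph becomes $\cF$-free after deleting $t+o(n)$ vertices. For small $\tau$, \eqref{ex2} gives $\Lambda(n,t\cF)\le\pi+(rg(1)+\varepsilon)\tau+o(1)$. For small $\varepsilon$ this contradicts Theorem \ref{slope}. \qed

\section{Proof of Theorem \ref{exp}}

In this section $r\ge3$ and $\cF=F^{(r)}$. The vertices of $F$ form the \emph{core} of a copy of $F^{(r)}$. A pair is \emph{heavy} in an $r$-graph of order $n$ if it lies in more than $hn^{r-3}$ edges. A heavy pair extends to an edge avoiding any $h$ other vertices, so heavy pairs of a core can be extended greedily.

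Assume first that $\chi(F)=k+1>r$. Consider a sequence of $F^{(r)}$-free $r$-graphs $\cH$ of order $n\to\infty$ with $d(\cH)\to\pi$. Lemma \ref{stab} gives a balanced partition $V_1,\dots,V_k$ in which all but $o(n^2)$ pairs from different classes are heavy.

\begin{lemma}\label{type}
For any $(r-1)$-graphs $\cL$ on $V(\cH)$, there are a subsequence and a type $\m$ such that:
\begin{itemize}
\item[(1)] $d(\cL)\le\rho(\m)+o(1)$, and all but $o(n^{r-1})$ members of $\cL$ have at most $m_i$ vertices in each $V_i$;
\item[(2)] if $c(\m)<\infty$, then $\cH\oplus_{c(\m)}\cL$ contains $F^{(r)}$ for large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $N$ be the set of vertices lying in more than $hn^{r-3}$ members of $\cL$. Let $G$ be the graph on $N$ whose edges are the pairs lying in more than $hn^{r-4}$ members. For $r=3$ these are simply the pairs of $\cL$ inside $N$. All but $O(n^{r-2})$ members of $\cL$ are cliques of $G$.

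Put $G_i=G[N\cap V_i]$. Pass to a subsequence on which the number of copies of $K_s$ in $G_i$, divided by $n^s$, converges for all $i\le k$ and $s\le k+1$. Let $m_i$ be the largest such $s$ with positive limit. We take $m_i=0$ if there is none, and replace the value $k+1$ by $\infty$.

If $1\le m_i<\infty$, then Lemmas \ref{std} and \ref{zykov} show that $G_i$ has at most $\binom{m_i}s(n/(km_i))^s+o(n^s)$ copies of $K_s$, for every $s$. If $m_i=0$, then $G_i$ has $o(n)$ vertices. If $m_i=\infty$, we use the trivial bound $\binom{|V_i|}s$. Multiplying these bounds and summing over the possible intersection sizes proves (1).

For (2), take a partition $X,U_1,\dots,U_k$ attaining $c(\m)$. If $m_i\ge1$, then $G_i$ has $\Omega(n^{|U_i|})$ labelled copies of $F[U_i]$ by Lemma \ref{std}, and we choose one at random. If $m_i=0$, we place the independent set $U_i$ randomly in $V_i$. With probability $1-o(1)$, all chosen pairs from different classes are heavy in $\cH$.

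Map $X$ to distinct new vertices, and assign one further new vertex to each edge inside a class $U_i$. If $X\ne\emptyset$, all the other core vertices lie in $N$. By the definitions of $N$, $G$ and heavy pairs, every edge of $F$ can now be extended greedily.
\end{proof}

\begin{lemma}\label{extend}
$F^{(r)}$ is extendable.
\end{lemma}

\begin{proof}
Let $U$ be the set of vertices outside $V_1$ that form heavy pairs with all but at most $|V_1|/(2h)$ vertices of $V_1$. Let $\cL$ consist of the $(r-1)$-subsets of $U$ all of whose pairs are heavy. Almost every $(r-1)$-set with its vertices in distinct classes among $V_2,\dots,V_k$ belongs to $\cL$. Hence $d(\cL)\ge\pi-o(1)$.

Suppose that $\cH\oplus_h\cL$ contains $F^{(r)}$. The neighbors in $F$ of any new core vertex lie in $U$. So we can replace the new core vertices by distinct unused vertices of $V_1$ that form heavy pairs with these neighbors. Every hyperedge of the copy that contained a new vertex now corresponds to a heavy pair of $\cH$. Extending these pairs afresh gives $F^{(r)}\subseteq\cH$, a contradiction.
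\end{proof}

\noindent\textbf{Proof of Theorem \ref{exp}.}
(1) Lemma \ref{type} gives $\pi_c\le\max\{\rho(\m):c(\m)\ge c\}$.

For the reverse inequality, let $\cH=T_r(n,k)$. Split each $V_i$ with $m_i\ge1$ into $m_i$ almost equal cells, using singletons if $m_i=\infty$. Let $\cL$ consist of the $(r-1)$-sets whose vertices lie in distinct cells. Then $d(\cL)\to\rho(\m)$. (A vertex with a link of type $(0,\infty,\dots,\infty)$ appears in Gerbner's work \cite{Ger} on two cliques sharing a vertex.)

Consider a copy of $F^{(r)}$ in $\cH\oplus_a\cL$. Let $X$ be its set of new core vertices, and let $U_i$ be its set of core vertices in $V_i$. The set $X$ is independent. Each edge inside $U_i$ joins distinct cells and uses its own new vertex outside the core. If $m_i=0$, then $X\cup U_i$ is independent, and we move $X$ into $U_i$. The resulting partition satisfies \eqref{adm}, so $a\ge c(\m)$. This proves the formula for $\pi_c$.

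Every finite $c(\m)$ is at most $|V(F)|+e(F)\le h$. Types with $c(\m)=\infty$ have $\rho(\m)\le\pi$ by \eqref{last}. The formula for $\kappa_p$ follows.

(2) Now $F^{(r)}$ is $r$-partite, so $\pi=0$. Put $\rho_0=(r-1)!/(r-1)^{r-1}$. It suffices to show that
\[
\pi_c=1\ \text{ for }c\le\sigma_r,\qquad
\pi_c=\rho_0\ \text{ for }\sigma_r<c\le\sigma_{r-1},\qquad
\pi_c=0\ \text{ for }c>\sigma_{r-1}.
\]
For the lower bounds, take $\cH$ empty and take $\cL$ complete or balanced complete $(r-1)$-partite. As above, a copy of $F^{(r)}$ needs at least $\sigma_r$ or $\sigma_{r-1}$ new vertices, respectively.

For the upper bounds, define $G$ as in Lemma \ref{type}. If $d(\cL)$ is bounded away from $0$, then $G$ has $\Omega(n^{r-1})$ copies of $K_{r-1}$. If $d(\cL)$ exceeds $\rho_0$ by a constant, then $G$ has $\Omega(n^r)$ copies of $K_r$, by Lemmas \ref{std} and \ref{zykov}. Accordingly, $G$ contains $F-X$ for a set $X$ attaining $\sigma_{r-1}$ or $\sigma_r$. The greedy extension in Lemma \ref{type} then gives a copy of $F^{(r)}$ with that many new vertices. \qed

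\section{Proofs of Corollaries \ref{exact} and \ref{differ}}

\noindent\textbf{Proof of Corollary \ref{exact}.}
(1) No copy of $\cF$ contains two vertices that lie in no common edge. Thus $\pi_2=\pi_{h+1}\le\pi$. For the same reason, the link of a vertex of maximum degree shows that $\cF$ is extendable. Apply Theorem \ref{join}(3).

(2) If some $m_i\ge2$, placing a critical edge in $U_i$ gives $c(\m)=1$. If all $m_i\ge1$, placing one of its ends in $X$ does the same. Every other type lies in $\{0,1\}^k$ and has a zero entry, so it has $\rho(\m)\le\pi$. By Theorems \ref{exp} and \ref{join}, an extremal hypergraph has the form $\cH=K_{t-1}^r\vee\cH'$, where $\cH'$ is $F^{(r)}$-free.

By Lemma \ref{extend}, we can replace the link of any one vertex of $\cH'$ by a link of density close to $\pi$ without creating $F^{(r)}$. So \eqref{ex1} shows that $\ell_{\cH'}(u)\ge\pi-\varepsilon$ for every $u$, where $\varepsilon\to0$ as $\delta\to0$ and $n\to\infty$.

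We claim that $\cH'$ is $k$-partite. This is a degree-stability statement in the sense of \cite{LMR}, and we include the short argument. Consider a sequence of counterexamples with $\varepsilon\to0$, and the partitions given by Lemma \ref{stab}. Apply Lemma \ref{type} to $\cH'-u$ and the link of an arbitrary vertex $u$. Its type has $c(\m)\ge2$, so $\m\in\{0,1\}^k$ and $m_i=0$ for some $i=i(u)$. By the degree bound, the link contains almost all $(r-1)$-sets with vertices in distinct classes other than $V_{i(u)}$. Hence $u$ forms heavy pairs with all but $o(n)$ vertices outside $V_{i(u)}$. As the choice of $u$ was arbitrary, this holds uniformly.

Suppose that an edge $e$ contains $u,v$ with $i(u)=i(v)$. Map a critical edge of $F$ to $uv$, and place the other vertices randomly in the classes according to a $k$-coloring of the remaining graph. With probability $1-o(1)$ they avoid $e$, and all other edges of $F$ go to heavy pairs. This gives $F^{(r)}\subseteq\cH'$. Thus $u\mapsto i(u)$ is a $k$-partition, and the claim follows.

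The optimal vector of $\cH$ is positive, by \eqref{eigen} and the degree bound. So $\cH'$ is complete $k$-partite. Its $k$ classes are nonempty, and the vector is constant on each of them.

Suppose that two classes have sizes $n_1\ge n_2+2$ and total weights $s_1,s_2$. Put $\mu=1/(n_1-n_2)$. Replace them by classes of sizes $n_1-1$ and $n_2+1$, with total weights $(1-\mu)s_1+\mu s_2$ and $\mu s_1+(1-\mu)s_2$ spread evenly. For every convex $\phi$, the function $(a,s)\mapsto a\phi(s/a)$ is convex. Hence the new vector on these classes is majorized by the old one. Its $p$-norm does not increase, and its elementary symmetric polynomials do not decrease.

It follows that the edges meeting the clique contribute at least as much as before. So do the other edges, since the two totals keep their sum and their product does not decrease. If $s_1\ne s_2$, this product strictly increases. If $s_1=s_2$, then $p<\infty$ and the norm strictly decreases. Either case contradicts extremality, so the classes are balanced. \qed

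\medskip
\noindent\textbf{Proof of Corollary \ref{differ}.}
Here $r=k=3$ and $\pi=2/9$. A type without a zero entry has $c(\m)=1$, since we may put the common vertex in $X$. A type with a zero entry and an entry at least $2$ has $c(\m)=4$, since each $K_4$ needs one edge inside a class. Among these types, the largest density is $\rho(0,\infty,\infty)=4/9$. All other types have $c(\m)=\infty$. Thus $\pi_2=\pi_3=\pi_4=4/9$, and $\pi_c\le2/9$ for $c\ge5$.

For $p=\infty$ we get $\kappa=\max\{7/9,8/9\}=8/9$, and Theorem \ref{slope} gives
\[
\frac{6\ex(n,tF^{(3)})}{n^3}\ge\frac29+\Big(\frac83-\varepsilon\Big)\frac tn .
\]
For $p=3$ we have $q=3/2$, and $4g(4/9)<g(1)$ because $4(8-\sqrt8)<27-\sqrt8$. By Theorem \ref{join}(2), a hypergraph of maximum $\lambda^{(3)}$ has the form $\cH=K_{t-j}^3\vee\cH'$, where $j=O(1)$ and $\cH'$ is $jF^{(3)}$-free.

The heavy pairs of $\cH'$, defined with $jh$ in place of $h$, form a $jF$-free graph. All but $O(n^2)$ edges of $\cH'$ are triangles of this graph. Lemma \ref{mq} gives $d(\cH')\le2/9+O(1/n)$, and hence
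\[
d(\cH)\le1-\frac79\Big(1-\frac tn\Big)^3+O(1/n)\le\frac29+\frac{7t}{3n}+O(1/n).
\]
Therefore $\ex(n,tF^{(3)})-e(\cH)\ge(1/18-\varepsilon)tn^2-O(n^2)$. This is at least $tn^2/20$ when $\varepsilon$ is small and $t_0$ is large. \qed

\begin{thebibliography}{99}

\bibitem{ABHP} P. Allen, J. B\"ottcher, J. Hladk\'y, D. Piguet, A density Corr\'adi--Hajnal theorem, \emph{Canad. J. Math.}, \textbf{67}: 721--758, 2015.

\bibitem{CSW} C. Chi, S. Sun, Y. Wang, A proof of the Erd\H os matching conjecture for large matchings via sharp tail probability for sums of i.i.d.\ nonnegative random variables, arXiv:2610.16203, 2026.

\bibitem{ES} P. Erd\H os, M. Simonovits, Supersaturated graphs and hypergraphs, \emph{Combinatorica}, \textbf{3}: 181--192, 1983.

\bibitem{Ger} D. Gerbner, On non-degenerate Tur\'an problems for expansions, \emph{European J. Combin.}, \textbf{124}, 2025.

\bibitem{Gow} W.T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.}, \textbf{166}: 897--946, 2007.

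\bibitem{HHLLYZ} J. Hou, C. Hu, H. Li, X. Liu, C. Yang, Y. Zhang, Toward a density Corr\'adi--Hajnal theorem for degenerate hypergraphs, \emph{J. Combin. Theory Ser. B}, \textbf{172}: 221--262, 2025.

\bibitem{HLLYZ} J. Hou, H. Li, X. Liu, L. Yuan, Y. Zhang, A step towards a general density Corr\'adi--Hajnal theorem, \emph{Canad. J. Math.}, 1--36, 2025.

\bibitem{IK} E. Iarovikova, M. Koshelev, A. Kupavskii, F. Noskov, Y. Shubin, G. Sokolov, N. Terekhov, A. Tian, The Erd\H os matching conjecture for large $n$, arXiv:2612.23446, 2026.

\bibitem{KLM} P. Keevash, J. Lenz, D. Mubayi, Spectral extremal problems for hypergraphs, \emph{SIAM J. Discrete Math.}, \textbf{28}: 1838--1854, 2014.

\bibitem{LMR} X. Liu, D. Mubayi, C. Reiher, A unified approach to hypergraph stability, \emph{J. Combin. Theory Ser. B}, \textbf{158}: 36--62, 2023.

\bibitem{MQ} J. Ma, Y. Qiu, Some sharp results on the generalized Tur\'an numbers, \emph{European J. Combin.}, \textbf{84}: 103026, 2020.

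\bibitem{Moon} J.W. Moon, On independent complete subgraphs in a graph, \emph{Canad. J. Math.}, \textbf{20}: 95--102, 1968.

\bibitem{Mub} D. Mubayi, A hypergraph extension of Tur\'an's theorem, \emph{J. Combin. Theory Ser. B}, \textbf{96}: 122--134, 2006.

\bibitem{NCWK} Z. Ni, D. Cheng, J. Wang, L. Kang, Spectral Tur\'an problems for expanded hypergraphs, arXiv:2603.00428, 2026.

\bibitem{Nik} V. Nikiforov, Analytic methods for uniform hypergraphs, \emph{Linear Algebra Appl.}, \textbf{457}: 455--535, 2014.

\bibitem{Pik} O. Pikhurko, Exact computation of the hypergraph Tur\'an function for expanded complete $2$-graphs, \emph{J. Combin. Theory Ser. B}, \textbf{103}: 220--225, 2013.

\bibitem{RS} V. R\"odl, J. Skokan, Applications of the regularity lemma for uniform hypergraphs, \emph{Random Structures Algorithms}, \textbf{28}: 180--194, 2006.

\bibitem{Sim} M. Simonovits, A method for solving extremal problems in graph theory, stability problems, in \emph{Theory of Graphs (Tihany, 1966)}, Academic Press, 279--319, 1968.

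\bibitem{WKX} J. Wang, L. Kang, Y. Xue, On a conjecture of spectral extremal problems, \emph{J. Combin. Theory Ser. B}, \textbf{159}: 20--41, 2023.

\bibitem{Zyk} A.A. Zykov, On some properties of linear complexes, \emph{Mat. Sbornik}, \textbf{24}: 163--188, 1949.

\end{thebibliography}
\end{document}
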